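\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{games}{The 2-to-1 Games Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\allowdisplaybreaks

\title{Certifiably Secure Restaking Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much extra stake a restaking network needs for its security to be efficiently verifiable. If every service has at most $d$ validators, the answer is a factor of $(1\pm o(1))\ln d$. The upper bound comes from a structure theorem: once the stakes in a secure network are multiplied by $(1+o(1))\ln d$, each validator's collateral can be partitioned among its services so that every service is secured by its own part alone. A nearly optimal partition can be computed in polynomial time. The standard sufficient condition, by comparison, can be off by a factor linear in the number of services, even for $d=6$.

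We also prove that improving on $(1-o(1))\ln d$ by any method is NP-hard, even with equal stakes and any common corruption threshold in $(0,1)$. For networks that remain secure when thresholds are lowered by $\eps$, the optimal factor is $(1\pm o(1))\ln(1/\eps)$, regardless of $d$. The same theorems settle the approximability of densest subhypergraph with monotone partial rewards at $(1\pm o(1))\ln d$ for rank $d$, where the best previous ratio was $d$.
\end{abstract}

\section{Introduction}

\subsection{Verifying the Security of Reused Stake}

In a restaking protocol, a validator pledges a single deposit to several services. A service $s$ is corrupted when validators holding an $\alpha_s$ fraction of its stake misbehave, and they then collect a profit $\pi_s$. A coalition collects from every service it corrupts but loses its deposits only once. Security is therefore a property of the whole network, and it is governed by one number: the largest ratio $\rho$ of profit to lost stake over all coalitions.

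The network is secure if $\rho\le1$. Durvasula and Roughgarden~\cite{DR} showed that $\rho$ also controls robustness. If $\rho<1$, then a shock that destroys a $\psi$ fraction of the stake, together with every attack it sets off, destroys less than a $\psi/(1-\rho)$ fraction. They proposed reporting the slack $1/\rho-1$ to participants as a measure of risk.

The obstacle is that $\rho$ is hard to compute~\cite{DR,BE}. The substitute used in~\cite{DR} is a sufficient condition from the EigenLayer whitepaper~\cite{EL}, which recent work describes as the only general polynomial-time test available~\cite{MS}. It can be far from the truth. Consider $m$ services, each with profit $1$, threshold $1/3$, and six validators of unit stake. One validator is common to all the services, and the others serve one service each. Corrupting $j\ge1$ services takes at least $j+1$ validators, so the network is secure. Yet it passes the EigenLayer test only after all stakes are multiplied by $m/2$.

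A protocol that admits only networks it can verify must pay for this gap with locked capital. This raises the following question.
\begin{quote}
How much more stake does it take to prove that a network is secure than to make it secure?
\end{quote}

\subsection{Splitting Collateral}

One way to prove security is to show that no collateral needs to be shared. Let each validator $v$ set aside an amount $w_{sv}$ for each of its services $s$, leaving voting power unchanged. We call $w$ a \emph{split} if every coalition able to corrupt $s$ has set aside at least $\pi_s$ for $s$. The \emph{load} of a split is the largest ratio of what a validator sets aside to its stake, and $\lambda$ denotes the least possible load. Adding over services gives $\rho\le\lambda$. The network above has a split of load $1$, in which the common validator sets aside nothing.

Splits also describe a protocol design. A split of load at most $1$ secures every service even if $s$ may slash only the amounts $w_{sv}$. The collateral slashed by a corrupted service then covers the profit taken from it, whatever other services slash. Exclusive allocations of this kind underlie EigenLayer's later ``unique stake'' design~\cite{ELIP}. Thus $\lambda/\rho$ is the factor in stake that is saved by sharing collateral, when voting power is held fixed.

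This factor can be large. Let $d$ validators of unit stake all serve $d$ services of unit profit, where the $k$th service is corrupted by any $k$ validators. A coalition of size $k$ earns exactly $k$, so $\rho=1$. A split must set aside at least $d/k$ in total for the $k$th service, so $\lambda\ge1+\frac12+\dots+\frac1d\ge\ln d$.

\subsection{Our Results: The Value of Sharing Collateral}

Our first main result (Theorem~\ref{thm:split}) is that this example is asymptotically the worst one. For arbitrary graphs, stakes, profits and thresholds, if each service has at most $d$ validators, then
\[
\rho\ \le\ \lambda\ \le\ \Big(\ln d+O\big(\sqrt{\ln d\,\ln\ln d}\big)\Big)\rho .
\]
The bound does not depend on the size of the network or on how many services a validator joins. Up to this factor, the networks in which validators can be safely reused are exactly those in which collateral need not be reused.

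The dependence on $d$ disappears if security is not sensitive to the exact thresholds. Let $\rho_\eps$ be the value of $\rho$ after every threshold is lowered by $\eps$. The same theorem gives $\lambda\le(1+o(1))\ln(1/\eps)\,\rho_\eps$ as $\eps\to0$. Both bounds have the best possible leading term, even with equal stakes and a common threshold such as $1/3$ (Theorem~\ref{thm:gap}).

The constants in our lower-order term are large, and we have not optimized them. They are small if validators can attack with part of their stake (Claim~\ref{clm:div}). For instance, if a network resists such attacks with its thresholds lowered by five percentage points, then sharing collateral saves less than a factor of $4$.

\subsection{Our Results: An Optimal Risk Measure}

The load $\lambda$ can be approximated to any relative accuracy in polynomial time (Theorem~\ref{thm:alg}). Our algorithm returns a split, which bounds $\rho$ from above, and a coalition, which bounds it from below. The two bounds are within a factor $(1+o(1))\ln d$. This gives efficient versions of both the global and the local conditions of~\cite{DR}.

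A test for security need not be based on splits, and one might hope to do better with a stronger relaxation. Our second main result (Theorem~\ref{thm:hard}) rules this out. For every rational $\alpha\in(0,1)$ and every sufficiently large constant $d$, it is NP-hard to approximate $\rho$ within a factor
\[
\ln d-O\big(\sqrt{\ln d\,\ln\ln d}\big),
\]
even when all stakes are $1$ and all thresholds are $\alpha$. Unless $\mathrm{NP}=\mathrm{coNP}$, the barrier also applies when an all-powerful party supplies a short proof of security and the protocol only checks it. In the worst case, then, the factor that sharing collateral can save is the same as the factor that verification costs.

\subsection{Related Work}

The model is from~\cite{EL,DR}. Bar-Zur and Eyal~\cite{BE} extend it to elastic allocations and prove that deciding security exactly is coNP-complete. Chitra and Pai~\cite{CP} add rewards and strategic rebalancing. Deb et al.~\cite{DRK} advocate using slashed funds to insure the victims of an attack, and Zhang et al.~\cite{ZCM} compare exclusive and shared collateral under random slashing events.

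Closest to our structure theorem is the work of Mamageishvili and Sudakov~\cite{MS}. They observe that the EigenLayer condition yields a partition of stake. They also show that converting a secure network with $n$ validators into separate proof-of-stake protocols costs a factor $\Theta(\sqrt n)$ in total stake in the worst case. In their conversion, voting power follows the divided stake and new stake may be given to any validator. Ours keeps the corrupting coalitions of each service fixed and bounds every validator's contribution. These two properties make a split a certificate for the original network.

With unit stakes, computing $\rho$ is equivalent to the densest subhypergraph problem with monotone partial rewards, introduced by Zhou et al.~\cite{ZHS}. It is solvable in polynomial time for convex rewards, which covers the case $\alpha_s\equiv1$. For general rewards, Bengali et al.~\cite{BTKAV} classify the NP-hard cases and give $d$-approximations for rank $d$. We know of no better previous ratio. Khot and Saket~\cite{KS} prove hardness for the related problem of bipartite expansion, in which the size of the set is prescribed.

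Our proofs use several established ideas. The upper bound combines level-set rounding, as in Charikar~\cite{Cha}, with the knapsack-cover inequalities of Carr et al.~\cite{CFLP} and the priority sampling of Duffield et al.~\cite{DLT}. Identity~\eqref{eq:unbiased} below is an instance of the unbiasedness of sampling with an adaptive threshold~\cite{DLT,Ting}. The lower bound starts from the 2-to-1 Games Theorem with imperfect completeness~\cite{KMS1,DKKMS1,DKKMS2,KMS2}. It uses the influence decoding of Khot et al.~\cite{KKMO} and a fourth-moment argument adapted from Keevash et al.~\cite{KLLM}.

\section{Model}\label{sec:model}

\paragraph{Restaking graphs.}
A \emph{restaking graph} $G=(S,V,E,\pi,\sigma,\alpha)$ is a bipartite graph between a nonempty set $S$ of services and a set $V$ of validators, with profits $\pi_s>0$, stakes $\sigma_v>0$ and thresholds $\alpha_s\in(0,1]$. Each service $s$ has a nonempty neighborhood $N(s)$. We write $\sigma_B=\sum_{v\in B}\sigma_v$ and $\pi_A=\sum_{s\in A}\pi_s$. The \emph{rank} of $G$ is $\max_s|N(s)|$. We call $G$ \emph{$\alpha$-uniform} if every stake is $1$ and every threshold is the same number $\alpha$. In computational statements all data are rational.

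\paragraph{Attack ratio.}
For $0\le\eps<\min_s\alpha_s$, a set $B\subseteq V$ \emph{$\eps$-corrupts} $s$ if
\[
\sigma_{B\cap N(s)}\ge(\alpha_s-\eps)\,\sigma_{N(s)} .
\]
Let $\Pi_\eps(B)$ be the total profit of the services that $B$ $\eps$-corrupts, and define
\[
\rho_\eps(G):=\max_{\emptyset\ne B\subseteq V}\frac{\Pi_\eps(B)}{\sigma_B}.
\]
When $\eps=0$ we say \emph{corrupts} and drop the subscript. Following~\cite{DR}, $G$ is \emph{secure} if $\rho(G)\le1$, and \emph{secure with $\gamma$-slack} if $\rho(G)\le1/(1+\gamma)$.

\paragraph{Splits.}
Let $\mc Q_s$ be the family of subsets of $N(s)$ that corrupt $s$. A \emph{split of load at most $\Lambda$} is a vector $w\in\mathbb R_{\ge0}^E$ with
\begin{align}
\sum_{v\in Q}w_{sv}&\ge\pi_s&&\forall s\in S,\ Q\in\mc Q_s,\label{eq:cover}\\
\sum_{s:\,v\in N(s)}w_{sv}&\le\Lambda\sigma_v&&\forall v\in V.\label{eq:load}
\end{align}
Let $\lambda(G)$ be the least $\Lambda$ for which such a vector exists. For any $B$, adding~\eqref{eq:cover} with $Q=B\cap N(s)$ over the services corrupted by $B$ gives $\Pi(B)\le\Lambda\sigma_B$. Hence
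\begin{equation}\label{eq:easy}
\rho(G)\le\lambda(G).
\end{equation}
The EigenLayer condition says that the \emph{proportional split} $w_{sv}=\pi_s\sigma_v/(\alpha_s\sigma_{N(s)})$ has load at most $1$.

\paragraph{Fractional attacks.}
A \emph{fractional attack} consists of nonnegative numbers $x_v$ for $v\in V$ and $y_{s,Q}$ for $s\in S$, $Q\in\mc Q_s$, such that
\begin{equation}\label{eq:dual}
\sum_v\sigma_vx_v\le1,\qquad\sum_{Q\in\mc Q_s:\,v\in Q}y_{s,Q}\le x_v\quad\forall(s,v)\in E .
\end{equation}
Its \emph{value} is $\sum_s\pi_sy_s$, where $y_s:=\sum_Qy_{s,Q}$. By linear programming duality, the maximum value is $\lambda(G)$. When $y_s>0$, let $Q_s$ be the random set that equals $Q$ with probability $y_{s,Q}/y_s$. It always corrupts $s$, and
\begin{equation}\label{eq:marg}
\Pr[v\in Q_s]\le x_v/y_s .
\end{equation}

\section{Secure Networks Can Be Split}\label{sec:upper}

To bound $\lambda(G)$, we turn a fractional attack into a family of actual attacks, one for each scale $\theta>0$, and compare their total profit with their total cost. We begin with a variant of the model that shows where the logarithm comes from.

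\paragraph{Divisible stake.}
Suppose that each validator may attack with any fraction $b_v\in[0,1]$ of its stake. The attack costs $\sum_vb_v\sigma_v$, and it $\eps$-corrupts $s$ if $\sum_{v\in N(s)}b_v\sigma_v\ge(\alpha_s-\eps)\sigma_{N(s)}$. Let $\rho^{\mathrm{div}}_\eps(G)$ be the supremum of profit divided by cost over nonzero $b$.

\begin{claim}\label{clm:div}
For $0<\eps<\min_s\alpha_s$, we have $\lambda(G)\le(1+\ln(1/\eps))\,\rho^{\mathrm{div}}_\eps(G)$.
\end{claim}
\begin{proof}
Take an optimal fractional attack. Set $b_v(\theta)=\min\{1,x_v/\theta\}$ if $x_v\ge\eps\theta$, and $b_v(\theta)=0$ otherwise. Then $\int_0^\infty b_v(\theta)\,d\theta=(1+\ln(1/\eps))x_v$, so the cost of $b(\theta)$ integrates to at most $1+\ln(1/\eps)$. For $\theta\le y_s$, inequality~\eqref{eq:marg} gives $b_v(\theta)\ge\Pr[v\in Q_s]-\eps$. Since $\E\sigma_{Q_s}\ge\alpha_s\sigma_{N(s)}$, it follows that $b(\theta)$ $\eps$-corrupts $s$. The profit therefore integrates to at least $\sum_s\pi_sy_s=\lambda(G)$.
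\end{proof}

\paragraph{Sampling validators.}
In the actual model we have to sample validators. A sample that just meets a threshold in expectation can miss it with constant probability. The next lemma shows that this loss is repaid at larger scales, where the sample meets the threshold by chance. For the rest of the section, fix an integer $c\ge6$ and let $L:=\lceil2+2\ln c\rceil$. Note that $2\le L\le c$.

\begin{lemma}\label{lem:sample}
Let $a_i\in[0,1/L]$ and $b_i\in[0,1]$ be finitely many numbers with $m:=\sum_ia_ib_i\in[4/5,1]$. Let the $U_i$ be independent and uniform on $(0,1)$, and define
\[
Y(t):=\sum_ib_i\one[U_i<ta_i],\qquad\Theta:=\sup\{\theta\in(0,c]:Y(1/\theta)\ge1\},
\]
with $\sup\emptyset=0$. Then $\E\Theta\ge m-1/c$.
\end{lemma}
\begin{proof}
Let $\tau$ be the largest $t\in[1/c,L]$ with $Y(t)<1$, and let $\tau=1/c$ if there is none. This is well defined because $Y$ is a nondecreasing, left-continuous step function. We first show that
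\begin{equation}\label{eq:unbiased}
\E\big[Y(\tau)/\tau\big]=m .
\end{equation}
Define $Y_i$ and $\tau_i$ in the same way as $Y$ and $\tau$, but with the $i$th indicator replaced by $1$. Then $\tau_i\le\tau$, and $\tau_i$ is independent of $U_i$. If $U_i<\tau a_i$, then $Y_i=Y$ on $[\tau,L]$, and so $\tau_i=\tau$. Hence
\[
\frac{\one[U_i<\tau a_i]}{\tau}=\frac{\one[U_i<\tau_ia_i]}{\tau_i}.
\]
As $\tau_ia_i\le1$, the right side has expectation $a_i$. Multiplying by $b_i$ and summing proves~\eqref{eq:unbiased}.

If $Y(L)<1$, then $\tau=L$ and $Y(\tau)/\tau\le1/2$. If $Y(L)\ge1$, then $Y(t)\ge1$ for all $t>\tau$, so $\Theta\ge1/\tau$. In addition, $Y(\tau)<1$ unless $\tau=1/c$. In every case,
\begin{equation}\label{eq:three}
\frac{Y(\tau)}{\tau}\le\Theta+c\,\big(Y(1/c)-1\big)_++\tfrac12\one[Y(L)<1].
\end{equation}

For numbers $\beta_i\in[0,1]$ we have $\sum_i\beta_i-1\le\sum_{i<j}\beta_i\beta_j$, since both sides are multilinear and the inequality holds when all $\beta_i\in\{0,1\}$. Applied to the summands of $Y(1/c)$, this gives
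\[
\E\big(Y(1/c)-1\big)_+\le\sum_{i<j}\frac{a_ib_i\,a_jb_j}{c^2}\le\frac1{2c^2}.
\]
Next, $1-e^{-b}\ge(1-1/e)b$ on $[0,1]$, so
\[
\Pr[Y(L)<1]\le e\,\E e^{-Y(L)}\le\exp\big(1-(1-1/e)Lm\big)\le e^{1-L/2}\le1/c .
\]
Taking expectations in~\eqref{eq:three} yields $m\le\E\Theta+1/c$.
\end{proof}

\paragraph{Rounding a fractional attack.}
Let $G$ have rank at most $d$, and put $D:=\min\{d,1/\eps\}$, with $D=d$ when $\eps=0$. Given a fractional attack, draw independent uniform variables $U_v\in(0,1)$ and set
\[
Z_v:=\min\big\{c^2D,\ \max\{cL,\ 1/U_v\}\big\},\qquad B_\theta:=\{v:x_vZ_v\ge\theta\}.
\]
Let $T_s$ be the supremum of the $\theta>0$ for which $B_\theta$ $\eps$-corrupts $s$, or $0$ if there is none. The sets $B_\theta$ are nested, so
\begin{equation}\label{eq:integrals}
\int_0^\infty\Pi_\eps(B_\theta)\,d\theta=\sum_s\pi_sT_s,\qquad\int_0^\infty\sigma_{B_\theta}\,d\theta=\sum_v\sigma_vx_vZ_v .
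\end{equation}
Since $c\ge6$, we also have
\begin{equation}\label{eq:EZ}
\E Z_v=cL+\int_{cL}^{c^2D}\frac{du}{u}\le c(3+2\ln c)+\ln(cD)\le\ln D+4c\ln c .
\end{equation}

\begin{lemma}\label{lem:service}
Every service satisfies $\E\min\{T_s,cy_s\}\ge(1-2/c)\,y_s$.
\end{lemma}
\begin{proof}
We may assume $y_s>0$. The proof uses only~\eqref{eq:marg}, so after rescaling $x$ and $y$ we may take $y_s=1$. Partition $N(s)$ into
\[
H:=\{v:x_v>1/L\},\qquad M:=\{v:1/(cD)\le x_v\le1/L\},\qquad W:=\{v:x_v<1/(cD)\}.
\]

With probability at least $1-1/c$, the set $Q_s\setminus W$ $\eps$-corrupts $s$. Indeed, if $D=d$, a union bound gives $\Pr[Q_s\cap W\ne\emptyset]\le1/c$. If $D=1/\eps$, then $\E\sigma_{Q_s\cap W}\le\eps\sigma_{N(s)}/c$, and Markov's inequality gives $\Pr[\sigma_{Q_s\cap W}>\eps\sigma_{N(s)}]\le1/c$.

Because $Z_v\ge cL$, we always have $H\subseteq B_c$. Let $\Delta:=(\alpha_s-\eps)\sigma_{N(s)}-\sigma_H$ be the stake still needed. If $\Delta\le0$, then $T_s\ge c$ and we are done. Otherwise put $b_v:=\min\{1,\sigma_v/\Delta\}$ for $v\in M$. Whenever $Q_s\setminus W$ $\eps$-corrupts $s$, we have $\sigma_{Q_s\cap M}\ge\Delta$ and therefore $\sum_{v\in Q_s\cap M}b_v\ge1$. Taking expectations,
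\[
\sum_{v\in M}x_vb_v\ge1-1/c .
\]
Choose $a_v\in[0,x_v]$ with $\sum_{v\in M}a_vb_v=1-1/c$, and let $Y$ and $\Theta$ be as in Lemma~\ref{lem:sample}.

Suppose that $\theta\le c$ and $Y(1/\theta)\ge1$. The validators $v\in M$ with $U_v<a_v/\theta$ then hold stake at least $\Delta$. Each of them lies in $B_\theta$, because $x_vZ_v\ge\min\{c^2Dx_v,\,x_v/U_v\}\ge\theta$. Together with $H$, they $\eps$-corrupt $s$. Thus $\min\{T_s,c\}\ge\Theta$, and Lemma~\ref{lem:sample} gives $\E\Theta\ge1-2/c$.
\end{proof}

Define
\[
\kappa(D):=\min_{c\in\mathbb Z,\ c\ge6}\ \frac{\ln D+4c\ln c}{1-2/c}.
\]
Taking $c$ near $\sqrt{\ln D/\ln\ln D}$ shows that $\kappa(D)=\ln D+O(\sqrt{\ln D\ln\ln D})$ as $D\to\infty$.

\begin{theorem}\label{thm:split}
Every restaking graph $G$ of rank at most $d$ satisfies
\[
\rho(G)\le\lambda(G)\le\kappa(d)\,\rho(G).
\]
More generally, $\lambda(G)\le\kappa(\min\{d,1/\eps\})\,\rho_\eps(G)$ for $0\le\eps<\min_s\alpha_s$.
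\end{theorem}
\begin{proof}
The first inequality is~\eqref{eq:easy}. For the others, round an optimal fractional attack. We have $\Pi_\eps(B_\theta)\le\rho_\eps(G)\sigma_{B_\theta}$ for every $\theta$. Integrate over $\theta$ and take expectations. By Lemma~\ref{lem:service}, \eqref{eq:integrals}, \eqref{eq:EZ} and~\eqref{eq:dual},
\[
(1-2/c)\,\lambda(G)\le\E\sum_s\pi_sT_s\le\rho_\eps(G)\,\E\sum_v\sigma_vx_vZ_v\le\rho_\eps(G)\,(\ln D+4c\ln c).\qedhere
\]
\end{proof}

The proof never compares a validator's voting weight with its cost. The theorem therefore also holds when each service assigns its own nonnegative voting weights.

\section{Computing Splits and Attacks}\label{sec:alg}

There can be exponentially many constraints~\eqref{eq:cover}. However, minimizing $\sum_{v\in Q}w_{sv}$ over $Q\in\mc Q_s$ is a minimum knapsack problem, which has a deterministic fully polynomial approximation scheme~\cite{KPP}. We can therefore use the ellipsoid method with approximate separation~\cite{GLS,Jan}.

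\begin{theorem}\label{thm:alg}
Let $G$ have rank at most $d$, and let $\eta\in(0,1)$. The following tasks take time polynomial in the input size and $1/\eta$.
\begin{enumerate}
\item[(a)] Deterministically compute a split of load $\Lambda\le(1+\eta)\lambda(G)$.
\item[(b)] Given also $0\le\eps<\min_s\alpha_s$, find with probability at least $1/2$ a nonempty set $B$ with
\[
\frac{\Pi_\eps(B)}{\sigma_B}\ge\frac{\Lambda}{(1+\eta)\,\kappa(\min\{d,1/\eps\})}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to prove the theorem for small $\eta$, with factors $1+O(\eta)$.

(a) For a guess $\Lambda_0$, run the ellipsoid method on~\eqref{eq:cover} and~\eqref{eq:load}. At a query point $w$, first test nonnegativity and~\eqref{eq:load}. Then find, for each $s$, a set $Q\in\mc Q_s$ whose weight is within a factor $1+\eta$ of the minimum, and test~\eqref{eq:cover} for this set. Return any violated constraint. If there is none, stop and accept. In that case $(1+\eta)w$ is a split of load at most $(1+\eta)\Lambda_0$.

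If the run never accepts, then the polynomially many constraints returned, together with nonnegativity and~\eqref{eq:load}, are infeasible. Solving the dual of the program restricted to these constraints gives an explicit fractional attack of value greater than $\Lambda_0$.

The guess $\pi_S/(3\sigma_V)$ is rejected, by~\eqref{eq:easy}, and the load of the proportional split is accepted. Bisection between these two guesses gives a split of some load $\Lambda$ and a fractional attack of value $\Lambda'\ge\Lambda/(1+\eta)^2$. Since $\Lambda'\le\lambda(G)$, this proves (a).

(b) Round this fractional attack, using the $c$ that attains $\kappa:=\kappa(D)$. Consider
\[
X:=\sum_s\pi_s\min\{T_s,cy_s\}-(1-\eta)\frac{\Lambda'}{\kappa}\sum_v\sigma_vx_vZ_v .
\]
Lemma~\ref{lem:service} and~\eqref{eq:EZ} give $\E X\ge\eta(1-2/c)\Lambda'\ge\eta\Lambda'/2$. Also $X\le c\Lambda'$ always, so $\Pr[X>0]\ge\eta/(2c)$. When $X>0$, equation~\eqref{eq:integrals} shows that some $B_\theta$ has $\Pi_\eps(B_\theta)>(1-\eta)(\Lambda'/\kappa)\sigma_{B_\theta}$. There are at most $|V|$ distinct nonempty sets $B_\theta$. We try them all, repeat $O(c/\eta)$ times, and return the best.

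Finite precision suffices, since rounding each $Z_v$ up to a multiple of $\eta$ increases it by a factor of at most $1+\eta$ and decreases no $T_s$.
\end{proof}

A third party can check the split by repeating the tests made at the accepted query, with one approximate knapsack computation per service.

\paragraph{Robust security.}
Let $R_\psi(G)$ denote $\psi$ plus the largest fraction of the stake that can be lost in a cascade of profitable attacks after at most a $\psi$ fraction is removed. By~\cite[Theorem~1]{DR}, security with $\gamma$-slack for $\gamma>0$ implies $R_\psi(G)<(1+1/\gamma)\psi$ for all $\psi>0$. Combining this with Theorems~\ref{thm:split} and~\ref{thm:alg} gives the following.

\begin{corollary}\label{cor:test}
Let $\Lambda$ be the load computed in Theorem~\ref{thm:alg}, and let $\gamma\ge0$. Every graph that passes the test $\Lambda\le1/(1+\gamma)$ is secure with $\gamma$-slack. A graph of rank at most $d$ passes whenever, for some $0\le\eps<\min_s\alpha_s$,
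\[
(1+\eta)\,\kappa(\min\{d,1/\eps\})\,\rho_\eps(G)\le\frac1{1+\gamma}.
\]
If $\Lambda<1$, then $R_\psi(G)<\psi/(1-\Lambda)$ for all $\psi>0$.
\end{corollary}

\paragraph{Local security.}
For $C\subseteq S$, let $\Gamma(C)$ be the set of validators that serve only services in $C$. The local condition of~\cite[Theorem~5]{DR}, in the form given at the end of its proof, requires $(1+\gamma)\pi_A\le\sigma_B$ whenever $A\subseteq C$, $B\subseteq\Gamma(C)$, and $B\cup(V\setminus\Gamma(C))$ corrupts every service of $A$. It fails if $V\setminus\Gamma(C)$ alone corrupts a service of $C$. Otherwise it is exactly security with $\gamma$-slack for the restaking graph on $(C,\Gamma(C))$ with thresholds
\[
\frac{\alpha_s\sigma_{N(s)}-\sigma_{N(s)\setminus\Gamma(C)}}{\sigma_{N(s)\cap\Gamma(C)}}\in(0,1].
\]
This graph has rank at most $d$. Hence the best value of $1+\gamma$ in the local condition can also be approximated within $(1+\eta)\kappa(d)$ in polynomial time.

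\section{Lower Bounds for Splitting}\label{sec:gap}

The harmonic example in the introduction uses many different thresholds. We can simulate them with a single threshold by padding each service with validators from a small common pool. For $\alpha\in(0,1)$ and integers $\ell,k$ with $1\le k\le\alpha\ell$, define
\[
h(\ell,k):=\left\lceil\frac{\alpha\ell-k}{1-\alpha}\right\rceil .
\]

\begin{lemma}\label{lem:pad}
Suppose that $d>1/\alpha$ and $\ell\le(1-\alpha)d$, and let $h=h(\ell,k)$. Then $\ell+h\le d$ and $\lceil\alpha(\ell+h)\rceil=k+h$. A service with threshold $\alpha$ and $\ell+h$ validators of unit stake is therefore corrupted by any $k+h$ of them. Every set that $(1/d)$-corrupts it contains at least $k+h-1$ of them.
\end{lemma}
\begin{proof}
We have $\ell+h<\frac{\ell-k}{1-\alpha}+1\le d$ and $k+h-\alpha(\ell+h)=(1-\alpha)h-(\alpha\ell-k)\in[0,1)$. Lowering the threshold by $1/d$ lowers the required stake by $(\ell+h)/d\le1$.
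\end{proof}

\begin{theorem}\label{thm:gap}
For every $\alpha\in(0,1)$ and all sufficiently large $d$, there is an $\alpha$-uniform graph $G$ of rank at most $d$ with $\rho_{1/d}(G)\le1$ and $\lambda(G)\ge\ln d-O_\alpha(1)$.
\end{theorem}
\begin{proof}
Let $\ell=\lfloor(1-\alpha)d\rfloor$. Take $d^2$ disjoint blocks of $\ell$ validators, and a pool of $d$ further validators. For each block and each integer $k\in[2,\alpha\ell]$, create a service of profit $1$, served by the block and by $h(\ell,k)$ members of the pool. By Lemma~\ref{lem:pad}, a set with $j$ members in a block can $(1/d)$-corrupt only those services of the block with $k\le j+1$. There are at most $j$ of these, so $\rho_{1/d}(G)\le1$.

Now take a split of load $\Lambda$. For a service $s$ with parameter $k$, let $a_s$ and $b_s$ be the total amounts set aside for it by its block and by the pool. Average~\eqref{eq:cover} over the sets that consist of $k$ block members and all the pool members of $N(s)$. This gives $(k/\ell)a_s+b_s\ge1$, and so $a_s/\ell+b_s\ge1/k$. Summing over services and using~\eqref{eq:load},
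\[
\Lambda(d^2+d)\ge d^2\sum_{2\le k\le\alpha\ell}\frac1k=d^2\big(\ln d-O_\alpha(1)\big).\qedhere
\]
\end{proof}

Since $\rho_\eps\le\rho_{1/d}$ for $\eps\le1/d$, this shows that both bounds in Theorem~\ref{thm:split} have the optimal leading term. For the second, take $d=\lfloor1/\eps\rfloor$.

\section{Lower Bounds for Every Efficient Test}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c_0$ such that the following holds for every rational $\alpha\in(0,1)$ and every fixed integer $d\ge d_0(\alpha)$. Given an $\alpha$-uniform restaking graph $G$ of rank at most $d$, it is NP-hard to distinguish
\[
\rho(G)\ge\ln d-c_0\sqrt{\ln d\ln\ln d}\quad\text{(yes case)}\qquad\text{from}\qquad\rho_{1/d}(G)\le1\quad\text{(no case)}.
\]
\end{theorem}

Our networks again have a small pool, and $n$ other validators that we call \emph{main} validators. The services come in scales $t$. Those of scale $t$ carry total profit about $n/(2t^2)$, and a coalition that owns the pool corrupts one by holding about a $1/(2t)$ fraction of its main validators.

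A coalition of density $p$ that is spread evenly over the services wins the scales $t\ge1/(2p)$. It earns about $pn$, which is its cost. Suppose instead that it meets each service either hardly at all or in just the required fraction. Then it corrupts about a $2tp$ fraction of scale $t$ and earns $pn/t$ there, for a total of about $pn\ln d$. We arrange that coalitions of the second kind exist only if a given game has a good labeling.

Since $\rho$ is a ratio, we must also exclude tiny coalitions that exploit a small satisfiable part of the game. The pool does this by acting as a fixed cost of entry.

\subsection{Games and Influences}

A \emph{2-to-1 game} is a bipartite multigraph $(\mc U,\mc Z,\mc E)$ without isolated vertices, with a map $\phi_e:[2R]\to[R]$ for each edge, under which every element of $[R]$ has exactly two preimages. A \emph{labeling} assigns $i_u\in[2R]$ to each $u\in\mc U$ and $j_z\in[R]$ to each $z\in\mc Z$. It satisfies $e=(u,z)$ if $\phi_e(i_u)=j_z$. The \emph{value} of the game is the largest fraction of edges satisfied by a labeling. (Edge weights can be replaced by parallel edges with an arbitrarily small change in value.) We use the following result of~\cite{KMS1,DKKMS1,DKKMS2,KMS2}.

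\begin{games}
For every $\delta\in(0,1/2)$ there is an $R$ such that it is NP-hard to distinguish 2-to-1 games with label sets $[2R]$ and $[R]$ of value at least $1-\delta$ from those of value at most $\delta$.
\end{games}

In this section $x$ and $y$ denote bit strings. A string is \emph{$\nu$-biased} if its bits are independent and equal to $1$ with probability $\nu$. Under this measure, a function $g$ has an orthonormal expansion $g=\sum_I\hat g(I)\chi_I$, where $\chi_I(y)=\prod_{j\in I}(y_j-\nu)/\sqrt{\nu(1-\nu)}$. Put
\[
\Inf_j^{\le r}(g):=\sum_{I\ni j,\ |I|\le r}\hat g(I)^2 .
\]
This is a convex function of $g$, and $\sum_j\Inf_j^{\le r}(g)\le r\,\E g^2$. The next lemma is a variant of known level-$r$ inequalities~\cite{KLLM}. Appendix~\ref{app:moment} gives a full proof.

\begin{lemma}\label{lem:level}
For every $\nu\in(0,1)$ and integer $r\ge1$ there is a constant $C(r,\nu)\ge1$, independent of $R$, with the following property. If $g:\{0,1\}^R\to[0,1]$ has $\nu$-biased mean $p$, and $\Inf_j^{\le r}(g)\le\xi$ for all $j$, then
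\[
\sum_{|I|\le r}\hat g(I)^2\le p\,\big(64^rp+C(r,\nu)\,\xi\big)^{1/4}.
\]
\end{lemma}

\subsection{The Construction}

\paragraph{Parameters.}
Given $\alpha$ and a large $d$, define in order
\begin{gather*}
\eta:=\Big\lceil\sqrt{\ln d/\ln\ln d}\,\Big\rceil^{-1},\qquad K:=2\lceil\ln d\rceil\eta^{-3},\qquad k:=(\tfrac12-2\eta)K,\qquad r:=\lceil\eta^{-1}\ln(2K)\rceil,\\
t_0:=2\cdot64^r(2K)^4,\qquad t_1:=\lfloor(1-\alpha)d/K\rfloor,\qquad\mu:=\eta/t_1,\qquad\nu:=2\mu-\mu^2,\\
\xi:=\frac{1}{2(2K)^4\,C(r,\nu)},\qquad\zeta:=\Big(\frac{\eta\mu}{d}\Big)^2,\qquad\delta:=\frac{\eta\zeta\xi^2}{16r}.
\end{gather*}
The numbers $K$, $k$ and $1/\mu$ are integers, and $\delta\le\eta^2$. For large $d$ we have $\eta\le1/16$, $t_0\ge4\max\{1/\alpha,1/\eta\}$, and
\begin{equation}\label{eq:range}
\ln(t_1/t_0)=\ln d-O\big(\sqrt{\ln d\ln\ln d}\big).
\end{equation}
Here and below, implied constants are absolute once $d\ge d_0(\alpha)$. A \emph{scale} is an integer $t$ with $t_0<t\le t_1$, and sums over $t$ run over scales. Lemma~\ref{lem:pad} applies to each scale with $\ell=tK$, and we put $h_t:=h(tK,k)$. Note that
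\begin{equation}\label{eq:total}
\sum_t\frac1{2t^2}\le\frac1{2t_0}.
\end{equation}
Let $R$ be given by the 2-to-1 Games Theorem for this $\delta$, and take an instance of the game.

\paragraph{Validators.}
Let $n:=|\mc E|\,\mu^{-2R}d^2/(\eta\mu)^2$. There are $n$ main validators, each with a \emph{type} $(u,x)\in\mc U\times\{0,1\}^{2R}$. If $x$ has $|x|$ ones, the number of validators of type $(u,x)$ is
\[
n\cdot\frac{\deg(u)}{|\mc E|}\cdot\mu^{|x|}(1-\mu)^{2R-|x|}.
\]
There is also a pool $P$ of $\eta\mu n$ further validators. The size of each type and the size of the pool are integers that are at least $d^2/(\eta\mu)$. All stakes are $1$.

\paragraph{Services.}
For an edge $e$, let $\mathrm{OR}_e(x)\in\{0,1\}^R$ be the string whose $j$th bit is the OR of the two bits $x_i$ with $\phi_e(i)=j$. If $x$ is $\mu$-biased, then $\mathrm{OR}_e(x)$ is $\nu$-biased. For $z\in\mc Z$ and $y\in\{0,1\}^R$, a \emph{draw from $(z,y)$} is a main validator generated as follows.
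\begin{enumerate}
\item Obtain $y'$ from $y$ by replacing each bit, independently with probability $\eta$, by a fresh $\nu$-biased bit.
\item Choose a uniformly random edge $e=(u,z)$ at $z$.
\item Choose a $\mu$-biased $x$ conditioned on $\mathrm{OR}_e(x)=y'$, and output a uniformly random validator of type $(u,x)$.
\end{enumerate}
The \emph{experiment at scale $t$} first chooses $z$ with probability $\deg(z)/|\mc E|$. It then chooses independent $\nu$-biased strings $y^1,\dots,y^t$ and makes a \emph{group} of $K$ independent draws from each $(z,y^a)$. Finally, it chooses $h_t$ independent uniform members of $P$. Each of the $tK$ draws, taken alone, is a uniformly random main validator.

The outcome is a tuple of $tK+h_t\le d$ validators. For each scale $t$ and each tuple of distinct validators that has positive probability, create a service with these validators, with threshold $\alpha$, and with profit
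\[
\frac{n}{2t^2}\cdot\Pr[\text{the experiment at scale $t$ produces this tuple}].
\]
Any two positions of the tuple coincide with probability at most $\eta\mu/d^2$. The tuples with a repetition, which create no service, therefore have total probability at most $\eta\mu$ at each scale. As $d$ and $R$ are constants, the resulting graph $G$ is constructed in deterministic polynomial time.

\subsection{A Good Labeling Yields an Attack}

\begin{claim}\label{clm:yes}
If the game has value at least $1-\delta$, then $\rho(G)\ge(1-O(\eta))(\ln(t_1/t_0)-1)$.
\end{claim}
\begin{proof}
Fix a labeling of value at least $1-\delta$. Let $B$ consist of the pool and all validators of types $(u,x)$ with $x_{i_u}=1$. Then $|B|=(1+\eta)\mu n$.

Consider the experiment at scale $t$. With probability at least $1-\delta/\eta\ge1-\eta$, at least a $1-\eta$ fraction of the edges at $z$ are satisfied. Fix such a $z$. Since $t\nu\le2\eta$, some string $y^a$ has a $1$ in position $j_z$ with probability $1-(1-\nu)^t\ge(1-\eta)t\nu$. Consider the first such string.

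A draw from $(z,y^a)$ keeps this bit with probability at least $1-\eta$, and it uses a satisfied edge with probability at least $1-\eta$. Given both events, it has $x_{i_u}=1$ with probability $\mu/\nu\ge1/2$. So it lies in $B$ with probability at least $\frac12-\eta$. By Chebyshev's inequality, at least $k$ draws of this group lie in $B$ with probability at least $1-1/(4\eta^2K)\ge1-\eta$.

When this happens and the tuple has no repetition, $B$ corrupts the resulting service, by Lemma~\ref{lem:pad}. The probability of this is at least $(1-\eta)^3t\nu-\eta\mu\ge(1-4\eta)t\nu$. Hence
\[
\Pi(B)\ge(1-4\eta)\frac{\nu n}{2}\sum_t\frac1t\ge(1-4\eta)(1-\eta)\,\mu n\,\big(\ln(t_1/t_0)-1\big).\qedhere
\]
\end{proof}

\subsection{Without a Good Labeling, Attacks Barely Break Even}

Assume now that the game has value at most $\delta$, and fix any coalition $B$. Let $p$ and $q$ be the fractions of the main validators and of the pool that belong to $B$, so that $|B|=(p+\eta\mu q)n$. In the experiment at scale $t$, let $J_t$ and $J'_t$ count the draws and the pool choices that lie in $B$, with multiplicity. By Lemma~\ref{lem:pad},
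\begin{equation}\label{eq:profit}
\frac{\Pi_{1/d}(B)}{n}\le\sum_t\frac{\Pr[J_t+J_t'\ge k+h_t-1]}{2t^2}\le\sum_t\frac{\Pr[J_t\ge k-1]}{2t^2}.
\end{equation}
We first dispose of very small coalitions.

\begin{claim}\label{clm:small}
If $|B|\le\zeta n$, then $\Pi_{1/d}(B)\le|B|$.
\end{claim}
\begin{proof}
The hypothesis gives $q\le\eta\mu/d^2$, so $\Pr[J_t'\ge2]\le d^2q^2\le\eta\mu q$. If $J_t'\le1$, the first event in~\eqref{eq:profit} requires $J_t\ge k+h_t-2\ge\alpha tK-2\ge\alpha tK/2$. Since $\E J_t=tKp$, this has probability at most $2p/\alpha$. By~\eqref{eq:total},
\[
\frac{\Pi_{1/d}(B)}n\le\frac{\eta\mu q+2p/\alpha}{2t_0}\le p+\eta\mu q.\qedhere
\]
\end{proof}

For larger coalitions we use the game. Let $f_u(x)\in[0,1]$ be the fraction of the validators of type $(u,x)$ that lie in $B$. For $e=(u,z)$, define
\[
g_e(y):=\E[f_u(x)\mid\mathrm{OR}_e(x)=y],\qquad g_z:=\E_{e\text{ at }z}[g_e],\qquad p_z:=\E_y[g_z(y)].
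\]
Functions of $x$ are always taken under the $\mu$-biased measure, and functions of $y$ under the $\nu$-biased measure. With $z$ distributed as in the experiment, $\E_zp_z=p$. Call $z$ \emph{influential} if $\Inf_j^{\le r}(g_z)>\xi$ for some $j$.

\begin{claim}\label{clm:decode}
$\Pr_z[z\text{ is influential}]\le\eta\zeta$.
\end{claim}
\begin{proof}
Fix $e=(u,z)$. The pairs of bits of $x$ indexed by the sets $\phi_e^{-1}(j)$ are independent. So for $I\subseteq[2R]$, the function $\E[\chi_I(x)\mid\mathrm{OR}_e(x)=y]$ is a product, over $j\in\phi_e(I)$, of mean-zero functions of the single bit $y_j$. It is therefore a multiple of $\chi_{\phi_e(I)}(y)$.

It follows that the part of $g_e$ counted by $\Inf_j^{\le r}(g_e)$ is the conditional expectation of $\sum\hat f_u(I)\chi_I$, where the sum is over those $I$ with $j\in\phi_e(I)$ and $|\phi_e(I)|\le r$. Each such $I$ meets $\phi_e^{-1}(j)$ and has size at most $2r$. Conditional expectation does not increase the $L^2$ norm, so
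\begin{equation}\label{eq:pull}
\Inf_j^{\le r}(g_e)\le\sum_{i\in\phi_e^{-1}(j)}\Inf_i^{\le2r}(f_u).
\end{equation}

Label each influential $z$ with a coordinate $j_z$ for which $\Inf_{j_z}^{\le r}(g_z)>\xi$. Label each $u$ with a uniformly random element of the list $\{i:\Inf_i^{\le2r}(f_u)\ge\xi/4\}$, which has at most $8r/\xi$ elements. Use arbitrary labels for the other $z$ and for empty lists.

Let $z$ be influential. By convexity, and because influences are at most $1$, at least a $\xi/2$ fraction of the edges $e=(u,z)$ at $z$ have $\Inf_{j_z}^{\le r}(g_e)\ge\xi/2$. For each such edge, \eqref{eq:pull} places a preimage of $j_z$ in the list of $u$. Comparing the expected fraction of satisfied edges with the value of the game gives
\[
\Pr_z[z\text{ is influential}]\cdot\frac\xi2\cdot\frac{\xi}{8r}\le\delta .
\]
The claim follows from the choice of $\delta$.
\end{proof}

\begin{claim}\label{clm:even}
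If $z$ is not influential, then $\displaystyle\sum_t\frac{\Pr[J_t\ge k-1\mid z]}{2t^2}\le(1+O(\eta))\,p_z$.
\end{claim}
\begin{proof}
If $p_z=0$, the sum is zero. If $p_z>1/t_0$, the claim follows from~\eqref{eq:total}. So assume $0<p_z\le1/t_0$.

A draw from $(z,y)$ lies in $B$ with probability $\bar g(y):=\sum_I(1-\eta)^{|I|}\hat g_z(I)\chi_I(y)$, which has mean $p_z$. Our choices of $t_0$ and $\xi$ give $64^rp_z+C(r,\nu)\xi\le(2K)^{-4}$. By Lemma~\ref{lem:level} and the choice of $r$,
\[
\E\bar g^2\le\sum_{|I|\le r}\hat g_z(I)^2+(1-\eta)^{2r}\,\E g_z^2\le\frac{p_z}{2K}+\frac{p_z}{2K}=\frac{p_z}K .
\]
The number of draws of one group that lie in $B$ thus has mean $Kp_z$ and second moment $Kp_z+K(K-1)\E\bar g^2\le2Kp_z$. The groups are independent given $z$, so
\[
\E[J_t\mid z]=tKp_z,\qquad\operatorname{Var}[J_t\mid z]\le2tKp_z .
\]

Let $t^*:=(\frac12-4\eta)/p_z$. For $t\le t^*$, the number $k-1$ exceeds the mean by at least $2\eta K-1\ge\eta K$. Chebyshev's inequality gives $\Pr[J_t\ge k-1\mid z]\le2tp_z/(\eta^2K)$. These scales contribute at most
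\[
\frac{p_z}{\eta^2K}\sum_t\frac1t\le\frac{p_z\ln d}{\eta^2K}\le\eta p_z .
\]
Since $t^*\ge t_0/4\ge1/\eta$, the remaining scales contribute at most
\[
\sum_{t>t^*}\frac1{2t^2}\le\frac1{2(t^*-1)}\le\frac{p_z}{(1-\eta)(1-8\eta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the game has value at most $\delta$. If $|B|>\zeta n$, then~\eqref{eq:total}, \eqref{eq:profit} and Claims~\ref{clm:decode} and~\ref{clm:even} give
\[
\Pi_{1/d}(B)\le(1+O(\eta))\,pn+\eta\zeta n\le(1+O(\eta))\,|B| .
\]
Together with Claim~\ref{clm:small}, this shows that $\rho_{1/d}(G)\le1+c_1\eta$ for an absolute integer constant $c_1$. Divide all profits in the construction by $1+c_1\eta$. Games of value at most $\delta$ now give $\rho_{1/d}(G)\le1$. By Claim~\ref{clm:yes}, \eqref{eq:range} and the bound $\eta\ln d\le\sqrt{\ln d\ln\ln d}$, games of value at least $1-\delta$ give $\rho(G)\ge\ln d-O(\sqrt{\ln d\ln\ln d})$.
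\end{proof}

\subsection{Consequences}

We can now show that the test of Corollary~\ref{cor:test} is asymptotically optimal.

\begin{corollary}\label{cor:optimal}
Let $\alpha$ and $d$ be as in Theorem~\ref{thm:hard}, let $\gamma\ge0$, and let $1\le\kappa'<\ln d-c_0\sqrt{\ln d\ln\ln d}$. Suppose that a test accepts only graphs that are secure with $\gamma$-slack, and that it accepts every $\alpha$-uniform graph of rank at most $d$ with $\kappa'\rho_{1/d}(G)\le1/(1+\gamma)$. Then the set of accepted graphs is coNP-hard. In particular, it is not in $\mathrm P$ unless $\mathrm P=\mathrm{NP}$, and it is not in $\mathrm{NP}$ unless $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}
\begin{proof}
Divide the profits in Theorem~\ref{thm:hard} by a rational number that is at least $(1+\gamma)\kappa'$ and less than $(1+\gamma)(\ln d-c_0\sqrt{\ln d\ln\ln d})$. The test must then accept in the no case and reject in the yes case.
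\end{proof}

Because $\rho\le\rho_{1/d}$, this matches the factor $\ln d$ in Corollary~\ref{cor:test}. Taking $d=\lfloor1/\eps\rfloor$, it also matches the factor $\ln(1/\eps)$.

Finally, consider the densest subhypergraph problem of~\cite{ZHS,BTKAV}. Each hyperedge $e$ has a nondecreasing reward function $r_e$ with $r_e(0)=0$, and the goal is to maximize $\sum_er_e(|e\cap B|)/|B|$ over nonempty vertex sets $B$.

\begin{corollary}
For hyperedges of size at most $d$, this problem has a randomized polynomial-time approximation algorithm with ratio $\ln d+O(\sqrt{\ln d\ln\ln d})$. For every sufficiently large constant $d$, it is NP-hard to approximate within $\ln d-O(\sqrt{\ln d\ln\ln d})$.
\end{corollary}
\begin{proof}
Give each vertex unit stake. For each $e$ and each $i$ with $r_e(i)>r_e(i-1)$, create a service on $e$ with threshold $i/|e|$ and profit $r_e(i)-r_e(i-1)$. The objective is then $\Pi(B)/\sigma_B$. Apply Theorem~\ref{thm:alg} with $\eps=0$ and $\eta=1/d$, noting that $\Lambda\ge\rho(G)$. Conversely, a service $s$ of an $\alpha$-uniform graph is a hyperedge $N(s)$ with reward $\pi_s\one[i\ge\alpha|N(s)|]$, so Theorem~\ref{thm:hard} applies.
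\end{proof}

\appendix

\section{A Fourth-Moment Bound under Small Influences}\label{app:moment}

The point of Lemma~\ref{lem:level} is that the factor $64^r$ does not depend on the bias. As in~\cite{KLLM}, we obtain this by replacing the biased bits with uniform signs, one at a time.

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Let $\chi$ be a random variable with mean $0$, variance $1$ and $\E\chi^4\le\beta$, where $\beta\ge1$. For real $a$ and $b$, the inequality $4a(b\chi)^3\le2a^2(b\chi)^2+2(b\chi)^4$ gives
\begin{equation}\label{eq:onebit}
\E(a+b\chi)^4\le a^4+8a^2b^2+3\beta b^4 .
\end{equation}

We first derive the standard bound
\begin{equation}\label{eq:bonami}
\E F^4\le(16\beta)^r(\E F^2)^2
\end{equation}
for a multilinear polynomial $F$ of degree at most $r$ in independent variables of this kind. It is trivial for constant $F$, and we use induction on the number of variables. Write $F=F_0+\chi F_1$, where $\chi$ is the last variable and $F_1$ has degree at most $r-1$. Put $e_i=\E F_i^2$ and $M=16\beta$. By~\eqref{eq:onebit}, Cauchy--Schwarz and the induction hypothesis,
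\[
\E F^4\le M^re_0^2+8M^{r-1/2}e_0e_1+3\beta M^{r-1}e_1^2\le M^r(e_0+e_1)^2 ,
\]
which is~\eqref{eq:bonami}.

Now let $F:=\sum_{|I|\le r}\hat g(I)\chi_I$, viewed as a polynomial in the variables $\chi_j:=\chi_{\{j\}}$. Let $W:=\E F^2$, so that $W\le\E g^2\le p$. Take $\beta:=\E\chi_1^4$, which depends only on $\nu$. Let $\omega_1,\dots,\omega_R$ be independent uniform signs, and replace $\chi_j$ by $\sqrt2\,\omega_j$ for $j=1,\dots,R$ in turn. We have
\[
\E(a+\sqrt2\,b\,\omega_j)^4=a^4+12a^2b^2+4b^4 .
\]
By~\eqref{eq:onebit}, step $j$ therefore lowers the fourth moment by at most $3\beta\,\E D_j^4$. Here $D_j$ is the partial derivative of $F$ in its $j$th variable, evaluated at the current mixture of inputs.

Absorb the factors $\sqrt2$ into the coefficients. Then $D_j$ is a multilinear polynomial of degree at most $r$ in variables to which~\eqref{eq:bonami} applies, and $\E D_j^2\le2^r\Inf_j^{\le r}(g)$. Hence $\E D_j^4\le(64\beta)^r\Inf_j^{\le r}(g)^2$. After the last step we have a polynomial in uniform signs with second moment at most $2^rW$. By~\eqref{eq:bonami} with $\beta=1$, its fourth moment is at most $64^rW^2$. Since $\sum_j\Inf_j^{\le r}(g)^2\le\xi rW$, we conclude that
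\[
\E F^4\le64^rW^2+C\xi W\le p\,(64^rp+C\xi),\qquad\text{where }C=C(r,\nu):=3\beta r(64\beta)^r .
\]
Finally, $W=\E[gF]$ and $\E g^{4/3}\le p$. H\"older's inequality gives
\[
W^4\le(\E g^{4/3})^3\,\E F^4\le p^4(64^rp+C\xi).\qedhere
\]
\end{proof}

\end{document}
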